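\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\widetilde{gr}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Spinc}{\mathrm{Spin}^{c}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{A short proof of the invariance of the anti-diagonal filtration}
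\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tweedy proved that the anti-diagonal filtration on $\CF(\Sigma(K)\#(S^2\times S^1))$ is an invariant of the knot $K$, up to filtered chain homotopy equivalence. We give a short proof, over the integers and with his absolute normalization. It rests on a closed formula for the filtration in terms of a bridge diagram, and on a way of stabilizing the diagram that leaves the chain complex unchanged.
\end{abstract}

\section{Introduction}

Let $K\subset S^3$ be a knot with branched double-cover $\Sigma(K)$, and put $Y=\Sigma(K)\#(S^2\times S^1)$. Ozsv\'ath and Szab\'o \cite{OSbc} related the Heegaard Floer homology of $\Sigma(K)$ to Khovanov homology. A symplectic version of this relationship passes through the fixed-point theory $Kh_{symp,inv}$ of Seidel and Smith \cite{SS}. By work of Manolescu \cite{Man}, a braid $b\in B_{2n}$ with plat closure $K$ determines a Heegaard diagram $\h$ for $Y$ whose tori avoid a divisor $\nabla$, the \emph{anti-diagonal}. Their Floer cohomology in the complement of $\nabla$ is $Kh_{symp,inv}$. Counting intersections with $\nabla$ filters the Heegaard Floer complex, and gives a spectral sequence relating the two theories.

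Tweedy \cite{Tw} normalized this filtration using three functions $P$, $Q$, $T$ on the generators, which go back to Bigelow \cite{Big} and Manolescu. If $e$ is the exponent sum of $b$, $w$ is the writhe of its plat closure, and $\gr$ is the absolute Maslov grading, he sets
\begin{equation}\label{eq:R}
R=P-Q+T+\frac{e-w-2n}{4},\qquad \rho=R-\gr .
\end{equation}
We give a new proof of his main result, \cite[Theorem 1.0.1]{Tw}.

\begin{thm}[Tweedy]\label{thm:main}
Suppose that the plat closures of $b\in B_{2n}$ and $b'\in B_{2m}$ represent the same knot $K$, and let $\h$ and $\h'$ be the associated diagrams for $Y$. For every torsion $\s\in\Spinc(Y)$, the complexes $\CF(\h,\s)$ and $\CF(\h',\s)$, filtered by $\rho$, are filtered chain homotopy equivalent.
\end{thm}

Coefficients are in $\mathbb{Z}$. As in \cite{Tw}, the $\Spinc$ structures of the two diagrams are identified along the moves relating $b$ to $b'$. Neither our maps nor our homotopies increase $\rho$, so the following is immediate.

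\begin{cor}
The pages $E_k$, $k\geq1$, of the spectral sequence of $\rho$ depend only on $K$.
\end{cor}

The proof in \cite{Tw}, which is the only earlier one we know, treats four kinds of Birman moves in turn and reads off the changes in $P$, $Q$, $T$ from pictures. Two of the moves are factored into a total of six handleslides. For each handleslide one must check admissibility and exhibit 3-gons avoiding $\nabla$ at every generator. An induction then shows that the composite maps are filtered. Three observations replace this analysis.
\begin{enumerate}[(i)]
\item Each torus has a canonical grading, given by an explicit formula in its own arcs, and $R$ is the resulting index. The correction term in \eqref{eq:R} comes out of the formula. After a single computation on the unlink, \emph{every} polygon we count respects the filtration, and none has to be exhibited.
\item The covering involution negates periodic domains, so admissibility is automatic.
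\item If one stabilizes at a curl on the outside of the diagram, two bigons turn into rectangles and the chain complex does not change.
\end{enumerate}

We keep from \cite{Tw} the use of Birman's theorem and of polygon maps controlled by positivity of intersections with $\nabla$. The volume form and its relation to $P-Q+T$ are due to Manolescu \cite{Man}, its vanishing along $\nabla$ is exploited in \cite{SS}, and the language of gradings is Seidel's \cite{SeGr}. Bridge diagrams and slides of arcs were used for symplectic Khovanov cohomology by Waldron \cite{Wal} and by Hendricks, Lipshitz and Sarkar \cite{HLS}, who also use the unbounded region to confine holomorphic curves. In that theory, Cheng \cite{Ch} obtained an absolute grading for oriented bridge diagrams from the writhe and rotation number. Our formula is closer in spirit to the Maslov grading of a grid diagram \cite{MOST}. We use no lemma from \cite{Tw}, and we do not use the invariance of $Kh_{symp,inv}$.

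\section{Topological preliminaries}

This section recalls standard facts about the unfiltered theory. Diagrams are pointed, and all domains have multiplicity zero at the basepoint. A diagram with any number of sets of attaching curves is \emph{admissible} if every nonzero periodic domain takes both signs. In that case only finitely many classes with given corners have non-negative domain. We write $\mu(\psi)$ for the index of a class $\psi$ at a fixed conformal structure on the polygon.

We count curves in Lipshitz's cylindrical formulation \cite{Lip}. For 2-gons, the almost complex structure is given by a generic path $j_s$ of complex structures on the Heegaard surface, and the resulting complex is that of \cite{OS} for $\Sym^g(j_s)$; see \cite[\S3 and Appendix A]{Lip}. Apart from trivial strips, such a curve lies over the support of its domain. By \cite[Corollary 4.10]{Lip}, a class $\psi\in\pi_2(\bx,\by)$ has index
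\begin{equation}\label{eq:lip}
\mu(\psi)=e(\psi)+n_{\bx}(\psi)+n_{\by}(\psi),
\end{equation}
where $e(\psi)$ is the Euler measure. A region which is an embedded bigon or rectangle contributes $\pm1$ to the differential \cite[\S3]{SW}.

Signs are fixed by a coherent orientation. Within a $\Spinc$ structure, this can be prescribed freely on a tree of classes joining the generators and on a basis of periodic classes \cite[\S3]{OS}. For $Y$ and a torsion $\s$ there are two choices up to equivalence. By the connected sum and Euler characteristic formulas of \cite{OS2}, the usual one gives $\HF(\Sigma(K),\s)\otimes H_*(S^1)$, which has positive rank, and the other gives a finite group. So an equivalence of complexes for some choice of orientations automatically matches the usual choice with the usual choice.

\subsection{Maps counting 3-gons and 4-gons}

A \emph{push-off} of a set of attaching curves is a small Hamiltonian translate in which each curve meets the original transversely in two points.

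\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm:OS}
Let $(\bg^2,\bg^1,\bg^0,\bet)$ be an admissible diagram of genus $g$ in general position, in which the $\bg^k$ all define the same handlebody. For $l>k$ we have $\HF(\bg^l,\bg^k)\cong H_*(T^g)$. Let $\bth_{lk}$ be a cycle generating its top degree, and let $f_{lk}:\CF(\bg^k,\bet)\to\CF(\bg^l,\bet)$ count 3-gons of index $0$ with one input at $\bth_{lk}$.
\begin{enumerate}[(i)]
\item Each $f_{lk}$ is a quasi-isomorphism preserving $\Spinc$ structures and $\gr$. In particular, $\bth_{20}$ may be taken to be the 3-gon product of $\bth_{21}$ and $\bth_{10}$.
\item With this choice, $f_{21}f_{10}-f_{20}=\partial H+H\partial$, where $H$ has degree $1$ and counts 4-gons of index $-1$ with two inputs at $\bth_{21}$ and $\bth_{10}$.
\item If $\bg^2$ is a sufficiently small push-off of $\bg^0$, and the almost complex structure is close to a split one, then $f_{20}$ is an isomorphism of chain complexes.
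\end{enumerate}
The same holds with the $\bg^k$ placed to the right of $\bet$.
\end{thm}

For (i) see \cite[\S\S2 and 7]{OS4}, and also \cite[\S9]{JTZ} and \cite{Gar}. Part (ii) is associativity \cite[\S8]{OS}. Part (iii) is established in the proof of \cite[Proposition 9.8]{OS}, where $f_{20}$ is shown to be the nearest-point map plus terms of lower area filtration; see also \cite[Proposition 11.4]{Lip}.

\subsection{Filtered maps}

Given a function $R$ on the generators in a torsion $\Spinc$ structure, we call a map \emph{filtered} if it does not increase $\rho=R-\gr$. For a map of degree $k$, this says that it increases $R$ by at most $k$. In a filtered chain homotopy equivalence, both maps and both homotopies are required to be filtered.

\section{Braids and bridge diagrams}

\subsection{Bridge diagrams and their double covers}

Let $\tau\subset\mathbb{C}$ be a set of $2n$ points. An \emph{arc system} $\ba=(\alpha_1,\dots,\alpha_n)$ consists of disjoint smooth embedded arcs joining these points in pairs. Two arc systems form a \emph{bridge diagram} $(\ba,\bb)$ if they cross transversely and leave each point of $\tau$ in different directions. Passing $\ba$ under $\bb$ gives a link $L$.

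Let $F$ be the monic polynomial with roots $\tau$, and let $\Sh=\{u^2+F(z)=0\}\subset\mathbb{C}^2$. This is a double cover of the $z$-plane, with involution $\iota(u,z)=(-u,z)$. The preimage of $\alpha_i$ is a circle $\widehat\alpha_i$, on which $\iota$ acts as a reflection. Join the two ends of $\Sh$ by a tube containing the basepoint, far from all the curves in use. The lifted curves then form a genus $n$ Heegaard diagram for $\Sigma(L)\#(S^2\times S^1)$ \cite[Proposition 7.4]{Man}. Domains vanish over the unbounded region of the bridge diagram, so the tori $\T_{\ba}$, $\T_{\bb}$ and all our polygons lie in $\Sym^n(\Sh)$.

\begin{lem}\label{lem:adm}
Finitely many arc systems, any two of which form a bridge diagram, lift to an admissible diagram. It remains admissible after a small perturbation of the curves, and after adding push-offs.
\end{lem}

\begin{proof}
The involution preserves the orientation of $\Sh$ and reverses that of every curve. If $\mathcal{P}$ is periodic, then $\mathcal{P}+\iota\mathcal{P}$ has no boundary and vanishes near the ends, so it is zero. A nonzero $\mathcal{P}$ therefore takes both signs.

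A periodic domain is determined by its boundary, and a small perturbation does not change its multiplicities on the old regions. Collapsing a push-off onto the original curves turns a periodic domain into one for the smaller diagram, with the same multiplicities off the thin bigons. If the result is zero, the domain was a combination of differences of thin bigons, and again takes both signs unless it vanishes.
\end{proof}

Besides isotopy, we need two moves.

\begin{df}
Arc systems $\ba$ and $\ba'$ are \emph{adjacent} if they form a bridge diagram in which, for a suitable numbering, the sets $\alpha_i\cup\alpha_i'$ are $n$ disjoint simple closed curves. These curves may be nested.
\end{df}

\begin{df}\label{df:curl}
A \emph{curl} in a bridge diagram is a two-sided region, with corners at a crossing $v$ and at a point $\nu\in\tau$, both of whose sides border the unbounded region. Let $\alpha_n$ and $\beta_n$ be the arcs ending at $\nu$. To \emph{subdivide} the curl, first isotope the diagram so that $\alpha_n\cup\beta_n$ is a straight segment near $\nu$. Choose consecutive points $\nu_0,\nu_1,\nu_2$ on this segment, let $\alpha_n$ end at $\nu_0$ and $\beta_n$ at $\nu_2$, and add the arcs $\beta_{n+1}=[\nu_0,\nu_1]$ and $\alpha_{n+1}=[\nu_1,\nu_2]$.
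\end{df}

Subdivision leaves the union of the arcs unchanged, and makes the curl four-sided.

\subsection{Plat closures and Bigelow's gradings}\label{sec:big}

Take $\tau=\{\mu_1<\dots<\mu_{2n}\}$ on the real axis inside the unit disk $D$, and let $\ba$ be the \emph{standard} system, $\alpha_k=[\mu_{2k-1},\mu_{2k}]$. Braids act on $(D,\tau)$, with $\sigma_k$ a counterclockwise half-twist and words read from left to right. The plat closure of $b$ has bridge diagram $(\ba,\bb)$, where $\bb=b\ba$ is put in general position, and $\h$ is its lift. As in \cite{Tw}, $\sigma_k$ is a negative crossing exactly when its two strands are oriented in parallel.

\begin{thm}[Birman \cite{Bir}]\label{thm:bir}
Let $K_{2n}\subset B_{2n}$ be generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$, and $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ for $1\leq i<n$. Two braids whose plat closures are isotopic knots are related by a sequence of moves $b\mapsto gbh$ with $g,h\in K_{2n}$, and $b\in B_{2n}\leftrightarrow b\sigma_{2n}\in B_{2n+2}$.
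\end{thm}

We recall the functions in \eqref{eq:R} from \cite[\S3.2]{Tw}. The \emph{handle} $h_k$ runs vertically from the midpoint $m_k$ of $\alpha_k$ down to $d_k\in\partial D$. Let $E_k$ be a thin figure-eight around $\alpha_k$, with double point $m_k$, running counterclockwise around $\mu_{2k}$. A lift of $bE_k$ to $\Sh$ is a small perturbation of $\widehat\beta_k$. The generators of $\h$ thus correspond to $n$-tuples $\bx$ of points of $\bigcup\alpha_i\cap\bigcup bE_j$, with one point on each $\alpha_i$ and each $bE_j$. These intersections are made perpendicular.

For $x\in\alpha_i\cap bE_j$, travel from $d_j$ along $bh_j$ and $bE_j$ to $x$, and then along $\alpha_i$ and $h_i$ to $d_i$. Doing so simultaneously for all $x\in\bx$ gives a loop $\ell_{\bx}$ of configurations of $n$ points in $D\setminus\tau$. Then:
\begin{itemize}
\item $T(\bx)$ is the signed number of half-twists of the points around one another.
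\item $Q(\bx)$ is their total winding number around $\tau$.
\item $P(\bx)=\sum_{x\in\bx}P^*(x)$, where $\pi P^*(x)$ is the rotation of a tangent vector which starts pointing downward at $d_j$, follows $bh_j$, makes a positive quarter turn onto the oriented curve $bE_j$, and follows it to $x$.
\end{itemize}
Counterclockwise is positive throughout, as in the computations of \cite[Table 1]{Tw}.

\section{The anti-diagonal filtration}

The form $dz/u$ on $\Sh$ is holomorphic and nowhere zero. Following \cite{Man}, consider
\[
\Theta=\prod_{i<j}(z_i-z_j)\;\frac{dz_1}{u_1}\wedge\dots\wedge\frac{dz_n}{u_n}.
\]
On $\Sh^n$ this form is symmetric, and vanishes simply where two points are equal or are exchanged by $\iota$. The first kind of zero is absorbed by the branching of $\Sh^n\to\Sym^n(\Sh)$. So $\Theta$ descends to a holomorphic form on $\Sym^n(\Sh)$ whose divisor is the anti-diagonal $\nabla$, the set of tuples containing a pair $x,\iota x$. The tori avoid $\nabla$, since the arcs of a system are disjoint. At a point of $\T_{\ba}$ with $z_i=\alpha_i(t_i)$, the value of $\Theta^2$ on a basis of the tangent space has the same argument as
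\begin{equation}\label{eq:Phi}
\Phi_{\ba}=\prod_{i<j}(z_i-z_j)^2\;\prod_i\frac{\dot\alpha_i(t_i)^2}{-F(z_i)} .
\end{equation}
At the endpoints of the arcs, this argument is defined by continuity.

\subsection{A canonical grading}

A \emph{coloring} of a bridge diagram divides $\tau$ into initial and final points, so that every arc has one end of each kind. For a knot it is unique up to exchanging the colors: it records whether the oriented knot passes up or down through the plane. Parametrize $\alpha_i$ by $[0,1]$, from its initial point $p_i$ to its final point $q_i$. On the square $[0,1]^2$ choose continuous arguments
\[
A_{ij}(s,t)=\arg\big(\alpha_i(s)-\alpha_j(t)\big)\quad(i\neq j),\qquad
A_{ii}(s,t)=\arg\frac{\alpha_i(s)-\alpha_i(t)}{s-t},
\]
where the quotient means $\dot\alpha_i(t)$ when $s=t$. Define $\varphi_{\ba}:\T_{\ba}\to\mathbb{R}$ by
\begin{equation}\label{eq:phi}
\begin{aligned}
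\varphi_{\ba}={}&\sum_i\big[2A_{ii}(t_i,t_i)-A_{ii}(t_i,0)-A_{ii}(t_i,1)\big]\\
&+\sum_{i<j}\;\sum_{\epsilon=0,1}\big[A_{ij}(t_i,t_j)-A_{ij}(t_i,\epsilon)-A_{ij}(\epsilon,t_j)+A_{ij}(\epsilon,\epsilon)\big].
\end{aligned}
\end{equation}
The coefficients in each bracket sum to zero. Hence $\varphi_{\ba}$ is independent of the branches chosen, of the numbering, and of an exchange of colors. It varies continuously with $\ba$. It vanishes for the standard system, however colored, since then every $A_{ij}$ is constant. Comparing with \eqref{eq:Phi} factor by factor, we see that
\begin{equation}\label{eq:delta}
\varphi_{\ba}\text{ is a continuous argument of }\Phi_{\ba}\,\delta_{\ba},\quad\text{where}\quad\delta_{\ba}=\prod_{i<j}(p_i-p_j)(q_i-q_j).
\end{equation}
Up to sign, the constant $\delta_{\ba}$ depends only on the colored set $\tau$.

For an intersection point $x$ of the lifted curves, let $\angle x\in(0,\pi)$ be the counterclockwise angle in $\Sh$ from the $\beta$ curve to the $\alpha$ curve. For $\bx\in\T_{\ba}\cap\T_{\bb}$ put
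\begin{equation}\label{eq:r}
r(\bx)=\frac{\varphi_{\bb}(\bx)-\varphi_{\ba}(\bx)}{2\pi}+\sum_{x\in\bx}\Big(\frac{\angle x}{\pi}-\frac12\Big).
\end{equation}
At $\bx$, the arguments of $\Phi_{\ba}$ and $\Phi_{\bb}$ differ by $2\sum\angle x$ modulo $2\pi$, so $r(\bx)\in\frac12\mathbb{Z}$. Consequently $r$ is constant under isotopies of bridge diagrams. It is also constant when the lifted curves move in $\Sh$, provided that the tori stay transverse and off $\nabla$ and that $\varphi$ is continued as an argument of $\Theta^2\delta$. We use this to define $r$ for perturbed curves.

\begin{prop}\label{prop:formula}
For the bridge diagram of a plat closure, $r=R$.
\end{prop}

\begin{proof}
Let $b_s$ be an isotopy of $D$ from the identity to $b$, fixed near $\partial D$ and moving the punctures. Color $b_s\ba$ by carrying back the coloring of $\bb$. Then $\varphi_{b_s\ba}$ runs continuously from $0$ to $\varphi_{\bb}$. Meanwhile the argument of $\delta$ increases by $\pi e_{\parallel}$, where $e_{\parallel}$ is the exponent sum over crossings between strands of the same color. These are the parallel crossings, so $e-w=2e_{\parallel}$. By \eqref{eq:delta},
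\[
\frac{\varphi_{\bb}-\varphi_{\ba}}{2\pi}=\frac{\vartheta}{2\pi}+\frac{e-w}{4},
\]
where $\vartheta$ is the argument of $\Phi_{\bb}$ obtained by continuation from $\arg\Phi_{\ba}=0$.

Replace each $\widehat\beta_j$ by the lift of $bE_j$. All angles are now $\pi/2$, so the sum in \eqref{eq:r} vanishes. Regard \eqref{eq:Phi} as a function of $\tau$, of $n$ points $z_j$, and of a nonzero vector at each point. Then $\vartheta(\bx)$ is the change in its argument as the points follow first $b_s(m_j)$ and then the curves $bE_j$ to $\bx$, carrying the tangent vectors with them.

Use the squares swept out by $b_s(h_j)$, with the $b_s$-images of the horizontal vector, to deform the first stage. It becomes the following path: descend $h_j$, wait at $d_j$ while the punctures move, and ascend $bh_j$. Waiting contributes nothing, because the punctures stay in a half-plane as seen from $d_j$ and return to $\tau$. We may also begin by moving from $\bx$ to $\{m_j\}$ along $\ba$, where $\Phi_{\ba}>0$. The points now traverse the loop $\ell_{\bx}$. The factors $(z_i-z_j)^2$ contribute $2\pi T$, the denominators contribute $-2\pi Q$, and the squared vectors contribute $2\sum(\pi P^*(x)-\pi/2)$. Thus $\vartheta(\bx)/2\pi=P-Q+T-n/2$, as required.
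\end{proof}

From now on we write $R$ for \eqref{eq:r}, on any colored bridge diagram.

\subsection{The left-handed trefoil}

As a check on conventions, take $b=\sigma_2^3\in B_4$. Draw $\beta_1$ from $\mu_1$ to $\mu_3$ and $\beta_2$ from $\mu_4$ to $\mu_2$, with as few crossings as possible and with vertical ends. All four angles over $\tau$ are $\pi/4$. The second sum in \eqref{eq:phi} equals $3\pi$ at both $\{\mu_1,\mu_4\}$ and $\{\mu_2,\mu_3\}$. Each bracket in the first sum is $-\pi/2$ at the former and $5\pi/2$ at the latter. So $R$ takes the values $1/2$ and $7/2$, in agreement with \cite[Table 2]{Tw}.

\subsection{Polygons and the anti-diagonal}

By the \emph{standard} almost complex structure we mean the split one given by the complex structure of $\Sh$. Its curves correspond to holomorphic polygons in $\Sym^n(\Sh)$.

\begin{lem}\label{lem:index}
Consider a diagram as in Lemma \ref{lem:adm}, in general position, whose arc systems have a common coloring. If $\psi$ is a class of polygons with inputs $\bx_1,\dots,\bx_k$ and output $\by$, where $k\leq3$, then
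\begin{equation}\label{eq:index}
\mu(\psi)+2\,\psi\cdot\nabla=\sum_{l=1}^k\Big(R(\bx_l)-\frac n2\Big)-\Big(R(\by)-\frac n2\Big).
\end{equation}
For almost complex structures close enough to the standard one, every such class with a holomorphic representative has $\psi\cdot\nabla\geq0$.
\end{lem}

\begin{proof}
Up to an additive constant for each torus, $\varphi$ is a grading with respect to $\Theta^2$, and $n/2-R$ is the associated cohomological index \cite{SeGr}. The constants cancel in \eqref{eq:index}. If $\psi$ misses $\nabla$, the equation is therefore the index formula for graded boundary conditions: the index is the degree of the output minus the degrees of the inputs \cite[Proposition 11.13]{SeBk}. In general, apply that formula with a trivialization of the canonical bundle over the polygon. In this trivialization $\Theta$ is a function with winding number $\psi\cdot\nabla$ around the boundary, which accounts for the extra term.

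Suppose that $\psi$ has holomorphic representatives for a sequence of structures converging to the standard one. By Gromov compactness it is represented by a broken holomorphic polygon in $\Sym^n(\Sh)$. This variety is affine, so there are no sphere components. Every other component has boundary on the tori, so it is not contained in $\nabla$ and meets $\nabla$ non-negatively. Hence $\psi\cdot\nabla\geq0$. By admissibility there are only finitely many classes to consider.
\end{proof}

We always use structures this close to the standard one. The case $k=1$ shows that the differential is filtered. So are the continuation maps between two choices of structure and the homotopies between them, which count classes of index $0$ and $-1$. The same applies to structures on the symmetric product that are standard near $\nabla$, for which positivity is immediate. Thus the filtered homotopy type is independent of these choices, and is the one considered in \cite{Tw}.

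\section{Invariance of the filtration}

Fix a torsion $\s$. By the \emph{type} of a bridge diagram of $K$ we mean the filtered chain homotopy type of its complex in $\s$.

\subsection{Isotopy of diagrams}

\begin{lem}\label{lem:iso}
The type is unchanged by an isotopy through bridge diagrams, in which $\tau$ may move, and by a small perturbation of the lifted curves.
\end{lem}

\begin{proof}
Trivialize the family of Heegaard diagrams. We obtain a fixed diagram, a fixed function $R$, and a path $j^t$ of complex structures. Each $j^t$ has a neighborhood in which all generic paths give the same filtered homotopy type. This neighborhood contains $j^{t'}$ for $t'$ near $t$, so the type is locally constant in $t$.
\end{proof}

\subsection{Independence of the braid}

The next two propositions are proved in Section \ref{sec:moves}.

\begin{prop}\label{prop:adj}
Two bridge diagrams of $K$ have the same type if they differ by replacing one arc system with an adjacent one.
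\end{prop}

\begin{prop}\label{prop:sub}
Subdividing a curl does not change the type.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sim$ be the equivalence relation on arc systems generated by adjacency. Diffeomorphisms of the plane preserve it. Adjacency is a $C^1$-open condition, so the systems in a chain can be perturbed to be transverse to any given system. By Proposition \ref{prop:adj} and Lemma \ref{lem:iso}, the type of a diagram depends only on the $\sim$-classes of its two systems, and is unchanged when a braid is applied to both.

Systems which are isotopic relative to $\tau$ in the \emph{sphere} $\mathbb{C}\cup\{\infty\}$ are equivalent. Indeed, each system in the isotopy is adjacent to a parallel copy of itself, and so are all nearby systems. Compactness gives a finite chain, whose members can be perturbed off $\infty$. In particular, the type does not depend on how $b\ba$ is drawn.

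Now let $\ba$ be standard and apply Theorem \ref{thm:bir}. The braid $\sigma_2\sigma_1^2\sigma_2$ replaces $\alpha_2$ by an arc which, together with $\alpha_2$, forms a circle around $\alpha_1$. The other generators of $K_{2n}$ preserve $\ba$ as a set of arcs. Hence $g\ba\sim\ba$ for all $g\in K_{2n}$. Applying $h^{-1}$ to the diagram of $gbh$ gives $(h^{-1}\ba,\,b(g\ba))$, which therefore has the same type as $(\ba,b\ba)$.

It remains to compare $b$ with $b\sigma_{2n}$. Let $N$ be a thin disk neighborhood in the sphere of the real ray $[\mu_{2n},+\infty]$. It contains only one point of $\tau$, so it can be shrunk to a small disk about that point. We can therefore isotope $b\ba$ in the sphere to a system $\bb$ meeting $N$ in a single arc, of any shape we like. Choose this arc to enter from above, cross $\alpha_n$ once at a point $v$, and reach $\mu_{2n}$ from below, avoiding the rest of the ray. Then $\bb\sim b\ba$, and $(\ba,\bb)$ has a curl with corners $v$ and $\mu_{2n}$.

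Put $\alpha_{n+1}=[\mu_{2n+1},\mu_{2n+2}]$ on the ray, beyond all the arcs in a chain from $b\ba$ to $\bb$. Then $b\ba\cup\alpha_{n+1}\sim\bb\cup\alpha_{n+1}$, so the diagram of $b\sigma_{2n}$ has the type of
\[
\big(\ba\cup\alpha_{n+1},\ \sigma_{2n}(\bb\cup\alpha_{n+1})\big).
\]
Up to isotopy, the half-twist prolongs the curled arc below the ray to $\mu_{2n+1}$, and turns $\alpha_{n+1}$ into an arc running above the ray from $\mu_{2n}$ to $\mu_{2n+2}$. The curl has become a four-sided region with corners $v,\mu_{2n},\mu_{2n+2},\mu_{2n+1}$, and nothing else has changed. This diagram is isotopic to the subdivision of $(\ba,\bb)$, and Proposition \ref{prop:sub} completes the proof.
\end{proof}

\subsection{Effects of the two moves}\label{sec:moves}

\subsubsection{Adjacent systems}

\begin{lem}\label{lem:top}
The lifts of adjacent systems $\ba$ and $\bb$ define the same handlebody. For any coloring, the top degree of their Floer homology is generated by a single intersection point $\bth$, and $R(\bth)=n/2$.
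\end{lem}

\begin{proof}
The circles $\alpha_i\cup\beta_i$ bound disjoint disks in the upper half-space. Draw a chord from $p_i$ to $q_i$ in each. The double cover branched along the chords, with the tube filled in, is a handlebody in which the half-disks lift to disks bounded by $\widehat\alpha_i$ and $\widehat\beta_i$. This proves the first claim. A generator consists of one endpoint from each circle. There are $2^n$ of them, so the differential vanishes.

At a generator, each bracket in the second sum of \eqref{eq:phi} is either $0$ or
\[
c(\alpha_i,\alpha_j)=\big(A_{ij}(1,1)-A_{ij}(0,1)\big)-\big(A_{ij}(1,0)-A_{ij}(0,0)\big).
\]
This is the angle swept out by $\alpha_i$ as seen from $q_j$, minus that seen from $p_j$. The circle $\alpha_i\cup\beta_i$ has the same winding number about $p_j$ and $q_j$, so $c(\alpha_i,\alpha_j)=c(\beta_i,\alpha_j)$. By symmetry this equals $c(\beta_i,\beta_j)$. The second sums therefore cancel in \eqref{eq:r}, and $R$ is the sum of its values on the $n$ circles taken separately.

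A single circle can be isotoped so that $\alpha=[0,1]$ and $\beta$ is the upper semicircle. Then $\varphi_{\alpha}=0$, while $(\varphi_{\beta},\angle)$ is $(\pi/2,3\pi/4)$ at $0$ and $(-\pi/2,\pi/4)$ at $1$. The two values of $R$ are $\pm1/2$, and the bigons run from the higher point to the lower. Thus $R$ attains its maximum $n/2$ at a unique generator.

It remains to see that $R$ agrees with the relative Maslov grading. Let $\bx$ and $\by$ differ only on the $i$th circle, with $R(\bx)=R(\by)+1$, and suppose that this circle encloses $k$ others. Slit its interior along their $k$ arcs of $\ba$, and take one of the two lifts. This is a domain from $\bx$ to $\by$ with Euler measure $\frac12-k$ and $n_{\bx}=n_{\by}=\frac14+\frac k2$. By \eqref{eq:lip} it has index $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adj}]
Let the diagrams be $(\ba,\bb)$ and $(\ba',\bb)$; the case where $\bb$ changes is symmetric. They have a common coloring. Perturb the lifts of $\ba$, $\ba'$, $\bb$ slightly to remove triple points, and call the results $\bg^0$, $\bg^1$, $\bet$. Let $\bg^2$ and $\bg^3$ be small push-offs of $\bg^0$ and $\bg^1$. By Lemma \ref{lem:adm} we may form the maps
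\[
\CF(\bg^0,\bet)\xrightarrow{f_{10}}\CF(\bg^1,\bet)\xrightarrow{f_{21}}\CF(\bg^2,\bet)\xrightarrow{f_{32}}\CF(\bg^3,\bet).
\]
Each pair $(\bg^{k+1},\bg^k)$ is a perturbed lift of an adjacent pair, so $R(\bth_{k+1,k})=n/2$. These inputs drop out of \eqref{eq:index}. Any 3-gon or 4-gon counted by these maps or by the homotopies of Theorem \ref{thm:OS}(ii), from $\bx$ to $\by$, therefore satisfies $R(\by)\leq R(\bx)-\mu(\psi)$. So the maps and homotopies are filtered.

It follows that $f_{20}=f_{21}f_{10}-\partial H-H\partial$ is filtered. It is an isomorphism by Theorem \ref{thm:OS}(iii). The nearest-point bijection preserves $R$, so the subgroups spanned by generators with $R\leq c$ have the same rank on both sides. They are direct summands, so $f_{20}$ maps one onto the other. Hence $f_{20}^{-1}$ is filtered, and likewise $f_{31}^{-1}$.

Up to filtered homotopy, $f_{21}$ thus has a right inverse $f_{10}f_{20}^{-1}$ and a left inverse $f_{31}^{-1}f_{32}$. It is therefore a filtered chain homotopy equivalence. By Lemma \ref{lem:iso}, its source and target have the types of $(\ba',\bb)$ and $(\ba,\bb)$.
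\end{proof}

\subsubsection{Subdivision}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
We use the notation of Definition \ref{df:curl}, and show that the two filtered complexes are isomorphic. The curve $\widehat\alpha_{n+1}$ meets the $\beta$ curves only at $\nu_1$ and $\nu_2$, and $\widehat\beta_{n+1}$ meets the $\alpha$ curves only at $\nu_0$ and $\nu_1$. So there is a bijection of generators
\[
\bx\longmapsto\bx'=\begin{cases}\bx\cup\{\nu_1\}&\text{if }\nu\notin\bx,\\ (\bx\setminus\{\nu\})\cup\{\nu_0,\nu_2\}&\text{if }\nu\in\bx.\end{cases}
\]

\emph{The function $R$.} Let the $\nu_k$ tend to $\nu$. The angles at $\nu$ and the $\nu_k$ are $\pi/2$, and contribute nothing to \eqref{eq:r}. The new arcs are straight, so they add nothing to the first sum in \eqref{eq:phi}. Each point of another arc of the same system is either collinear with the new arc or a definite distance from it. Hence the variation of $A_{i,n+1}(s,t)$ in $t$ tends to zero uniformly, and so do the new brackets in the second sum. Thus $R(\bx')\to R(\bx)$. Since $R(\bx')$ is constant under this isotopy, $R(\bx')=R(\bx)$.

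\emph{Domains.} The curl lifts to two bigons $C_1,C_2$, where $C_i$ has corners at $\nu$ and at a lift $v_i$ of $v$. Subdivision turns them into embedded rectangles, and changes no other region away from the basepoint. Write $c_1,c_2$ for the multiplicities of a domain on $C_1,C_2$. The corner condition at each $\nu_k$ imposes the same equation on $c_1+c_2$ as the one at $\nu$. So domains from $\bx$ to $\by$ correspond to domains from $\bx'$ to $\by'$. The Euler measure drops by $(c_1+c_2)/2$, while $n_{\bx}$ and $n_{\by}$ each rise by $(c_1+c_2)/4$. By \eqref{eq:lip} the index is preserved.

\emph{Curves.} Call a class \emph{remote} if $c_1=c_2=0$. The two double covers are isomorphic outside a small disk about $\nu$, and we choose the paths $j_s$ to agree there. The curves in corresponding remote classes are then the same, apart from trivial strips.

Now consider a non-negative domain with $c_1>0$, in either diagram. At each corner of $C_1$, the two neighboring quadrants have multiplicity zero, so the remaining two multiplicities add up to at most $1$. Hence $c_1=1$, and the closure of $C_1$ is a connected component of the support. If there were another component, the two parts of a holomorphic representative could be translated independently, which is impossible in a regular moduli space of index one. The same holds for $C_2$. So the only non-remote classes contributing to the differential have domain $C_1$ or $C_2$, and each contributes $\pm1$ in both diagrams. This identifies the differentials up to signs.

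\emph{Signs.} Fix an end of $\Sh$. Let $S_{\ba}$ and $S_{\bb}$ be the components containing it in the complements of the $\alpha$ curves and of the $\beta$ curves. The periodic domains are the multiples of $S_{\ba}-S_{\bb}$, which has $(c_1,c_2)=\pm(1,-1)$. So two generators in $\s$ which both contain $\nu$, or both omit it, are joined by exactly one remote class. The linearized operators of corresponding remote classes differ by invertible summands, and we use this to transfer their orientations to the new diagram. We are still free to choose the signs of the two rectangles at one generator $\bx_0'$ with $\nu\in\bx_0$; give them the signs of the bigons. Any other $\bx\ni\nu$ is joined to $\bx_0$ by a remote class $\psi$, and the sign of $C_i$ at $\bx$ is determined by the relation $\psi*C_i=C_i*\psi$. The two gluings give the direct sum of the same operators in opposite orders, so they differ by $(-1)^{\mu(\psi)}$ in both diagrams. Hence all signs agree.

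\emph{The $\Spinc$ structure and $\gr$.} Subdivision adds a zigzag to $K$ inside a small ball, whose preimage in $Y$ is again a ball. Outside it, the Morse functions of the two diagrams, and the flow lines through $\bx$ and $\bx'$, can be taken to coincide. A $\Spinc$ structure is determined by its restriction to the complement of a ball, so $\bx$ and $\bx'$ represent the same one. Since our chain isomorphism preserves indices, it shifts $\gr$ by a constant. That constant is zero, because $\HF(Y,\s)$ is a nonzero, finitely generated graded group which does not depend on the diagram \cite{OS4}. Therefore $\rho(\bx')=\rho(\bx)$.
\end{proof}

\end{document}
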